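\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Hamiltonian and Structure Estimation for Bosonic Gaussian States without Condition Number Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns learning a quadratic bosonic Hamiltonian on $m$ modes from copies of its thermal state. Assuming only bounded couplings and an interaction graph of bounded degree, we prove that $O(\eps^{-2}\log m)$ heterodyne measurements determine the Hamiltonian matrix to accuracy $\eps$ at any fixed temperature, whether or not the graph is known. No measurement scheme can improve this rate, and the exponential growth of the constant with the inverse temperature is unavoidable. Unlike earlier guarantees, ours do not involve the condition number or the spectral gap, so they apply to gapless systems such as harmonic crystals. The difficulty is that the measurement outcomes are ill-conditioned and have no Markov property. Our estimator inverts sample covariances on local windows whose size is independent of the accuracy and of the conditioning, and it removes the resulting bias by an iteration built on an exact matrix identity.
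\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns the estimation of a local quadratic Hamiltonian from copies of its thermal state, which is the quantum counterpart of learning a Gaussian graphical model. For bounded couplings on a graph of bounded degree, we show that the sample complexity has order $\eps^{-2}\log(m/\delta)$. Here $m$ is the number of modes, $\eps$ is the accuracy, and $\delta$ is the failure probability. The bound is uniform over all positive definite Hamiltonian matrices of this kind, however close to singular they are. The proof combines the local regression technique that Chen and Sanz-Alonso \cite{CSA} developed for ill-conditioned precision matrices with a new bias correction, which keeps the regression windows at a fixed size.

Ill-conditioned Hamiltonians are common. A harmonic crystal has acoustic modes whose frequencies tend to zero as the crystal grows, and so does a discretized massless field. The condition number then grows polynomially with $m$, and the variances of individual quadratures may diverge. Classical Gaussian graphical models can be learned at a cost that ignores the condition number \cite{MVL,KKMM}, because each variable is conditionally independent of the rest given its neighbors. Measurements of a quantum thermal state lack this property. The existing theory for bosons \cite{FRS} replaces it with approximate locality, at the price of a conditioning assumption and a suboptimal dependence on $\eps$. This leaves open whether a bosonic Hamiltonian and its graph can be learned from logarithmically many copies with no bound on the condition number, and at the rate $\eps^{-2}$. We answer both questions affirmatively.

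\subsection{Related work}
The closest work is that of Fanizza, Rouz\'e, and Stilck Fran\c{c}a \cite{FRS}, who introduced the problem. In addition to bounded degree, they assume bounds on the squeezing and the displacement and two-sided bounds on the normal mode frequencies. These assumptions bound the condition number of the Hamiltonian matrix. They obtain the sample complexity $O(\eps^{-2-\gamma}\log(m/\delta))$ for each $\gamma>0$, and a similar bound for graph recovery by exhaustive search. We use their observation that a certain complex precision matrix is an exponential function of the Hamiltonian, and hence is nearly sparse and can be approximated by local inverses. In their method the windows grow as $\eps\to0$.

Chen and Sanz-Alonso \cite{CSA} estimate the precision matrix of a Gaussian process by inverting sample covariances on overlapping windows and assembling the results. Their Proposition 5.1 splits the local error into a stochastic term and a bias. The stochastic term is bounded by whitening the data in the window, and it does not involve the condition number. That argument is the basis of our Section \ref{sec:local}. Their bias bound is the condition number times a factor that decays with the window radius, so the radius has to grow with both the conditioning and the accuracy. Our correction removes this term.

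For classical models of degree $\Delta$ with normalized edge strength $\kappa$, Misra, Vuffray, and Lokhov \cite{MVL} recover the graph from $O(\Delta\kappa^{-2}\log m)$ samples without eigenvalue assumptions. Kelner et al.\ \cite{KKMM} give polynomial-time algorithms for attractive and walk-summable models. We borrow from \cite{MVL} the device of testing a candidate support against all small sets, and our convex local rule is a variant of CLIME \cite{CLL}.

For spin systems, Hamiltonian learning from thermal states is studied in \cite{AAKS,HKT,BLMT,CAN}. These analyses require bounded local operators and do not cover bosons. Iterative refinement of a rough estimate appears in \cite{HKT,CAN}, and using the model to compute the bias of an auxiliary estimator is the principle of indirect inference \cite{GMR}. A separate line of work learns arbitrary Gaussian states in trace distance \cite{CMF,CFG}, a task that requires order $m^2$ copies.

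\subsection{Outline and main contributions}
\begin{itemize}
\item Section \ref{sec:main} states the results and defines the estimator. Theorem \ref{thm:known} treats a known graph and Theorem \ref{thm:unknown} an unknown graph, both with no assumption on the conditioning. Theorem \ref{thm:convex} replaces the search over supports by convex programs when the variances are bounded. Theorem \ref{thm:lower} gives a lower bound for arbitrary joint measurements.
\item Section \ref{sec:global} proves the three upper bounds. Its main step shows that the bias correction contracts the error, with constants that do not depend on the smallest eigenvalue.
\item Section \ref{sec:local} bounds the error of the local estimators.
\item Section \ref{sec:lower} proves the lower bound.
\item Section \ref{sec:conclusions} discusses what remains open.
\end{itemize}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $e_a$ for the coordinate vectors, and $^*$ for the conjugate transpose. For a matrix $M$ and an index set $W$, $M_W$ is the principal submatrix on $W$. We set $\|v\|_M=(v^*Mv)^{1/2}$ whenever $M$ is positive definite on the support of $v$. A vector is $s$-sparse if it has at most $s$ nonzero entries. The letter $C$ denotes universal constants.

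\section{Main results}\label{sec:main}
Subsections \ref{ssec:known} and \ref{ssec:unknown} give upper bounds for known and unknown graphs, and Subsection \ref{ssec:lower} gives the lower bound. The estimator is constructed in Subsection \ref{ssec:estimator}.

\subsection{Hamiltonian estimation on a known graph}\label{ssec:known}
Consider $m\ge2$ modes and set $n=2m$. The quadratures $\mathsf R=(\mathsf x_1,\mathsf p_1,\ldots,\mathsf x_m,\mathsf p_m)^\top$ satisfy $[\mathsf R_a,\mathsf R_c]=\Gamma_{ac}$, where
\[
\Gamma=i\bigoplus_{j=1}^m\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Gamma^*=\Gamma,\qquad \Gamma^2=I.
\]
For a positive definite $H\in\R^{n\times n}$ and a displacement $\mu\in\R^n$, the thermal state is
\[
\rho\propto\exp\Big(-\tfrac12(\mathsf R-\mu)^\top H(\mathsf R-\mu)\Big).
\]
The inverse temperature is absorbed into $H$. The \emph{interaction graph} joins modes $j\ne k$ when the corresponding $2\times2$ block of $H$ is nonzero.

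The covariance matrix of the state, $V_{ac}=\frac12\tr(\rho\{\mathsf R_a-\mu_a,\mathsf R_c-\mu_c\})$, is
\begin{equation}\label{eq:V}
V=\tfrac12\coth(\Gamma H/2)\,\Gamma .
\end{equation}
This formula is standard \cite{BBP}, and Appendix \ref{app} derives it in our normalization. Heterodyne measurement of every mode yields a Gaussian vector with mean $\mu$ and covariance $V+I/2$ \cite{Serafini}. Measuring $N$ copies therefore gives data
\[
Z_1,\ldots,Z_N\overset{\text{i.i.d.}}{\sim}\mathcal N(\mu,\Sigma),\qquad \Sigma:=V+\tfrac12I .
\]
The aim is to estimate $H$. The displacement is unknown and arbitrary.

\begin{assumption}\label{ass}
For known constants $\Delta\ge1$ and $\beta\ge1$:
\begin{enumerate}
\item[(i)] $H$ is positive definite;
\item[(ii)] the interaction graph has maximum degree at most $\Delta$;
\item[(iii)] $H_{aa}\le\beta$ for every $a$.
\end{enumerate}
\end{assumption}

Thus $\beta$ bounds the inverse temperature in units of the largest on-site coefficient. There is no lower bound on the eigenvalues of $H$, or even on its diagonal. For $\eps\in(0,1]$ and $\delta\in(0,1/2]$, define
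\begin{equation}\label{eq:N0}
N_0(\eps,\delta):=\exp\big(C_0\beta\Delta^2\log(2\Delta)\big)\,\frac{\log(m/\delta)}{\eps^2},
\end{equation}
where $C_0$ is a sufficiently large universal constant.

\begin{theorem}\label{thm:known}
Let Assumption \ref{ass} hold, and let the interaction graph be contained in a known graph $\mcG$ of maximum degree at most $\Delta$. If $N\ge N_0(\eps,\delta)$, then the estimator \eqref{eq:output} with local rule \textup{(K)} satisfies, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
\big\|\Lambda^{-1}(\widehat H-H)\Lambda^{-1}\big\|\le\eps,\qquad \Lambda:=\diag\big(\sqrt{H_{aa}}\,\big).
\end{equation}
\end{theorem}

The bound \eqref{eq:goal} implies $\|\widehat H-H\|\le\eps\|H\|$. It also implies $|\widehat H_{ac}-H_{ac}|\le\eps\sqrt{H_{aa}H_{cc}}$ for all $a,c$, which is the normalization used for classical models in \cite{MVL}. The estimator runs for $\lceil\log(2/\eps)\rceil$ rounds. Each round solves $n$ linear systems whose size depends only on $\beta$ and $\Delta$, and evaluates a fixed number of standard functions of $n\times n$ matrices. To our knowledge, the rate $\eps^{-2}\log m$ is new even when $H$ is well-conditioned.

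\begin{remark}\label{rem:crystal}
Consider a harmonic crystal on a grid of side $\ell$ in dimension $d$, at a fixed temperature. Up to a constant factor, the momentum block of $H$ is the identity and the position block is the Dirichlet graph Laplacian. Assumption \ref{ass} holds uniformly in $\ell$, while the condition number has order $\ell^2$. Formula \eqref{eq:V} gives $H^{-1}\preceq V\preceq(1+\|H\|/2)H^{-1}$. Hence the largest variance has order $m$ for $d=1$, order $\log m$ for $d=2$, and order one for $d\ge3$. Theorem \ref{thm:known} needs $O(\eps^{-2}\log m)$ copies in all three cases.
\end{remark}

\subsection{Structure estimation}\label{ssec:unknown}
Define the \emph{strength} of an edge $\{j,k\}$ as the largest value of $|H_{ac}|/\sqrt{H_{aa}H_{cc}}$ over the quadratures $a$ of mode $j$ and $c$ of mode $k$. The next result shows that the sample size \eqref{eq:N0} still suffices when the graph is unknown.

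\begin{theorem}\label{thm:unknown}
Let Assumption \ref{ass} hold. If $N\ge N_0(\eps,\delta)$, then the estimator \eqref{eq:output} with local rule \textup{(U)}, which does not use the graph, satisfies \eqref{eq:goal} with probability at least $1-\delta$. If moreover every edge has strength at least $\kappa\in(0,1]$ and $\eps=\kappa/4$, then on the same event the interaction graph consists of the pairs whose strength in $\widehat H$ exceeds $\kappa/2$.
\end{theorem}

Rule (U) searches over supports. The number of candidates is polynomial in $m$, with an exponent that depends on $\beta$ and $\Delta$ but not on $\eps$ or $\kappa$. When the variances are bounded, the search can be avoided.

\begin{theorem}\label{thm:convex}
Let Assumption \ref{ass} hold, and suppose that $\Sigma_{aa}\le E$ for all $a$, where $E\ge1$. If $N\ge E^2N_0(\eps,\delta)$, then the estimator \eqref{eq:output} with local rule \textup{(C)} satisfies $\|\widehat H-H\|\le\beta\eps$ with probability at least $1-\delta$. This rule does not use the graph, and it solves $n$ second-order cone programs of size $O(n)$ per round.
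\end{theorem}

In this setting, thresholding the entries of $\widehat H$ at $3\beta\eps/2$ recovers the graph if each edge block has an entry of modulus at least $3\beta\eps$. The variance bound holds under the assumptions of \cite{FRS}. It also holds for gapless crystals in dimension three, by Remark \ref{rem:crystal}.

\subsection{Lower bound}\label{ssec:lower}
\begin{theorem}\label{thm:lower}
Let $\beta\ge1$, $\kappa\in(0,1/2]$, and $\delta\in(0,1/32]$, and let $\mcG$ be a known matching with $\lfloor m/2\rfloor$ edges. Consider the states with $\mu=0$ that satisfy Assumption \ref{ass}, whose interaction graph is contained in $\mcG$, and whose edges have strength at least $\kappa$. Suppose that a joint measurement of $N$ copies returns the interaction graph with probability at least $1-\delta$ for each such state. Then
\[
N\ge\frac{2\sinh^2(\beta/4)}{\beta^2}\cdot\frac{\log(m/\delta)}{\kappa^2}.
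\]
The same bound with $\kappa=3\eps$ holds for any procedure that achieves \eqref{eq:goal} on these states with probability at least $1-\delta$, where $\eps\le1/6$.
\end{theorem}

For fixed $\Delta$, the optimal number of copies is therefore $e^{\Theta(\beta)}\eps^{-2}\log(m/\delta)$ up to a constant factor, and graph recovery has the same complexity with $\kappa$ in place of $\eps$. In particular, entangled or adaptive measurements can improve on heterodyne detection only by a factor depending on $\beta$ and $\Delta$.

\subsection{The estimator}\label{ssec:estimator}
We first split a complex precision matrix into a sparse part and a remainder. We then define local estimators for the columns of the sparse part, and finally assemble them in an iteration. The parameters are
\begin{equation}\label{eq:params}
q:=2(\Delta+1),\qquad b:=q\beta,\qquad L:=e^b,\qquad r:=\lceil12qb\rceil,\qquad s:=q^r .
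\end{equation}
They depend only on $\beta$ and $\Delta$.

\paragraph{Decomposition.}
Set $\Theta:=V+\Gamma/2$ and $\Omega:=\Theta^{-1}$, and let
\[
\varphi(z):=\frac{1-e^{-z}}{z}=\sum_{k\ge0}\frac{(-z)^k}{(k+1)!},\qquad p(z):=\sum_{k<r}\frac{(-z)^k}{(k+1)!},\qquad \tau:=\varphi-p .
\]
Since $\frac12(\coth(z/2)+1)=(1-e^{-z})^{-1}$, formula \eqref{eq:V} gives
\[
\Omega=\Gamma(I-e^{-\Gamma H})=H\varphi(\Gamma H).
\]
The sparse part of $\Omega$ is the Hermitian matrix $A:=Hp(\Gamma H)$. It contains at most $r$ factors of $H$, and $\Gamma$ does not couple distinct modes. Column $a$ of $A$ is therefore supported on the modes within graph distance $r$ of the mode of $a$. These modes have at most $2(\Delta+1)^r\le s$ quadratures.

For complex matrices $K$ and $Q$, define, whenever the inverses exist,
\[
T(K):=K\tau(\Gamma K),\qquad D(K):=\varphi(\Gamma K)^{-1}\tau(\Gamma K),\qquad \Psi(Q):=\int_0^1Q(I-t\Gamma Q)^{-1}\,dt .
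\]
The last map is a matrix logarithm, $\Psi(Q)=-\Gamma\log(I-\Gamma Q)$, and Lemma \ref{lem:bounds} shows that $\Psi(\Omega)=H$. From $\Theta=\varphi(\Gamma H)^{-1}H^{-1}$ we obtain the exact identities
\begin{equation}\label{eq:identity}
\Omega=A+T(H),\qquad \Theta A=I-D(H).
\end{equation}

\paragraph{Local estimators.}
Let $\overline Z$ be the sample mean, and set
\[
\widehat\Sigma:=\frac1{N-1}\sum_{l=1}^N(Z_l-\overline Z)(Z_l-\overline Z)^\top,\qquad \widehat\Theta:=\widehat\Sigma-\tfrac12(I-\Gamma).
\]
Then $\widehat\Theta-\Theta=\widehat\Sigma-\Sigma$. Given an index $a$ and a vector $y\in\C^n$, a local rule returns an $s$-sparse approximate solution $\widehat x_a(y)$ of $\widehat\Theta x=y$. We use three rules.
\begin{enumerate}
\item[(K)] Let $W_a$ be the set of quadratures within distance $r$ of the mode of $a$ in the known graph $\mcG$. Return $(\widehat\Theta_{W_a})^{-1}y_{W_a}$, extended by zero.
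\item[(U)] Return an $s$-sparse vector $x$ that minimizes $\max_{|W|\le2s}\|(\widehat\Theta_W)^{-1/2}(\widehat\Theta x-y)_W\|$.
\item[(C)] Minimize $\|\widehat\Theta x-y\|_\infty$ subject to $\|x\|_1\le bL$, and keep the $s$ entries of largest modulus.
\end{enumerate}

\paragraph{Global estimator.}
Start from $H_0=0$. Given $H_k$, let $X_k$ be the matrix whose column $a$ is
\[
\widehat x_a\big((I-D(H_k))e_a\big).
\]
Form $F_k$ from $X_k$ by setting entry $(c,a)$ to zero whenever entry $(a,c)$ of $X_k$ is zero. Then update
\begin{equation}\label{eq:update}
H_{k+1}:=\Psi\big(F_k+T(H_k)\big).
\end{equation}
With $k_*:=\lceil\log(2/\eps)\rceil$, the estimator is
\begin{equation}\label{eq:output}
\widehat H:=\tfrac12\operatorname{Re}\big(H_{k_*}+H_{k_*}^\top\big).
\end{equation}
If some step is undefined, we return zero. The proofs show that all steps are defined on the event of interest.

\begin{remark}
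Since $D(0)=T(0)=0$, the first round under rule (K) is plain local inversion, as in \cite{FRS,CSA}. It treats $Ae_a$ as a solution of the normal equations $\Theta x=e_a$. By \eqref{eq:identity}, the defect in these equations is exactly $D(H)e_a$. Although $\Theta$ blows up as $H$ becomes singular, the defect $D(H)=\Theta T(H)$ does not, because the factor $H^{-1}$ in $\Theta$ cancels the leading factor $H$ in $T(H)$. We will see that $D$ also has a small Lipschitz constant. Evaluating it at a rough estimate of $H$ thus removes most of the bias, and repeating the step removes the rest.
\end{remark}

\section{Hamiltonian and structure estimation}\label{sec:global}
In this section we prove Theorems \ref{thm:known}, \ref{thm:unknown}, and \ref{thm:convex}. We begin with a rescaling, and then state two matrix lemmas and a bound for the local estimators.

For rules (K) and (U), let $\Lambda$ be as in \eqref{eq:goal}. For rule (C), let $\Lambda=\sqrt\beta\,I$. In both cases $H_{aa}\le\Lambda_{aa}^2\le\beta$. Replace
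\[
H,\ \Omega,\ A,\ H_k\quad\text{by}\quad\Lambda^{-1}(\cdot)\Lambda^{-1},\qquad\qquad \Gamma,\ \Theta,\ \Sigma,\ \widehat\Theta,\ \widehat\Sigma\quad\text{by}\quad\Lambda(\cdot)\Lambda .
\]
The product $\Gamma K$ becomes $\Lambda\Gamma K\Lambda^{-1}$. Hence $D$ transforms by the same similarity, while $T$ and the integral defining $\Psi$ transform like $H$.

In column $a$, the vectors $x$ and $y$ become $\Lambda^{-1}x/\Lambda_{aa}$ and $\Lambda y/\Lambda_{aa}$. Supports are unchanged, and rule (K) keeps its form. The objective in (U) is divided by $\Lambda_{aa}$. The objective in (C) is unchanged, and its constraint becomes $\|x\|_1\le qL$. The rescaled iterates are therefore produced by the same procedure from the rescaled data, and the procedure does not need to know $\Lambda$.

\emph{In Sections \ref{sec:global} and \ref{sec:local}, and in the proofs of Lemmas \ref{lem:bounds} and \ref{lem:perturb}, all matrices are the rescaled ones.} The identities \eqref{eq:identity} and $\widehat\Theta-\Theta=\widehat\Sigma-\Sigma$ still hold. The matrix $H$ is positive definite and has at most $q$ nonzero entries per row, each of modulus at most one. The matrix $\Gamma$ is Hermitian and has one nonzero entry per row, of modulus at most $\beta$. Before rescaling, $\Sigma-\Theta=(I-\Gamma)/2$ was an orthogonal projection. Consequently,
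\begin{equation}\label{eq:facts}
\|H\|\le q,\qquad\|\Gamma\|\le\beta,\qquad\Omega=H\varphi(\Gamma H),\qquad\Sigma\preceq\Theta+\beta I .
\end{equation}
We often use $b\ge q\ge4$ and $L\ge8b$.

Define $\zeta:=\sum_{k\ge r}(2b)^k/k!$. Multiplying the $k$th term by $(eq)^{k-r}\ge1$ gives $\zeta\le(eq)^{-r}e^{6qb}$. By \eqref{eq:params},
\begin{equation}\label{eq:tail}
s\zeta\le e^{6qb-r}\le e^{-6qb}\le L^{-24}.
\end{equation}
The next two lemmas are proved in Appendix \ref{app}. Their bounds do not involve $\|H^{-1}\|$.

\begin{lemma}\label{lem:bounds}
The following statements hold.
\begin{enumerate}
\item[(i)] The $\ell_1$, $\ell_2$, and $\ell_\infty$ operator norms of $\Omega$ and $A$ are at most $qL$. Moreover, $\Omega\succ0$ and $\Sigma\preceq L^2\Theta$.
\item[(ii)] $\|\varphi(\Gamma H)^{-1}\|\le L$, and $\|(I-t\Gamma\Omega)^{-1}\|\le L$ for all $t\in[0,1]$.
\item[(iii)] $\Psi(\Omega)=H$.
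\end{enumerate}
\end{lemma}

\begin{lemma}[Perturbation bounds]\label{lem:perturb}
We have $\|D(H)\|\le L\zeta$ and $\|T(H)\|\le L\zeta$. For complex matrices $K$ and $Q$:
\begin{enumerate}
\item[(i)] If $\|K-H\|\le L^{-4}$, then $D(K)$ is defined and
\[
\max\big\{\|D(K)-D(H)\|,\ \|T(K)-T(H)\|\big\}\le L^5\zeta\,\|K-H\| .
\]
\item[(ii)] If $\|Q-\Omega\|\le L^{-3}$, then $\Psi(Q)$ is defined and $\|\Psi(Q)-H\|\le L^3\|Q-\Omega\|$.
\end{enumerate}
\end{lemma}

Write $x_a:=Ae_a$ and $y_a:=(I-D(H))e_a$, so that $\Theta x_a=y_a$. The following proposition is proved in Section \ref{sec:local}.

\begin{proposition}\label{prop:local}
Let $\eta:=\eps/(sL^{12})$. Under the hypotheses of Theorem \ref{thm:known}, \ref{thm:unknown}, or \ref{thm:convex}, the corresponding local rule has the following property with probability at least $1-\delta$. For all $a$ and all $y\in\C^n$, the vector $\widehat x_a(y)$ is defined, is $s$-sparse, and satisfies
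\begin{equation}\label{eq:local}
\|\widehat x_a(y)-x_a\|_\infty\le L^4\big(\eta+\|y-y_a\|\big).
\end{equation}
\end{proposition}

Because \eqref{eq:local} is uniform in $y$, the same data can be used in every round.

\begin{proof}[Proof of Theorems \ref{thm:known}, \ref{thm:unknown}, and \ref{thm:convex}]
We work on the event of Proposition \ref{prop:local}. Set $d_0:=1$, and $d_k:=\|H_k-H\|$ for $k\ge1$. We show by induction that $H_{k+1}$ is defined and that
\begin{equation}\label{eq:recursion}
d_{k+1}\le2\eps L^{-5}+L^{-11}d_k\le L^{-4}.
\end{equation}
Suppose that $k=0$, or that $k\ge1$ and $d_k\le L^{-4}$. Lemma \ref{lem:perturb} gives
\[
\max\big\{\|D(H_k)-D(H)\|,\ \|T(H_k)-T(H)\|\big\}\le L^5\zeta d_k ,
\]
where for $k=0$ we use $D(0)=T(0)=0$. By \eqref{eq:local}, every entry of $X_k-A$ has modulus at most
\[
u:=L^4(\eta+L^5\zeta d_k).
\]
The same bound holds for $F_k-A$. Indeed, if entry $(c,a)$ is set to zero, then $(X_k)_{ac}=0$, and so $|A_{ca}|=|A_{ac}|\le u$.

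The support of $F_k$ is contained in the supports of both $X_k$ and $X_k^\top$. Hence $F_k-A$ has at most $2s$ nonzero entries in each row and each column, and $\|F_k-A\|\le2su$. Using \eqref{eq:identity}, \eqref{eq:tail}, and the definition of $\eta$,
\begin{align*}
\|F_k+T(H_k)-\Omega\|&\le\|F_k-A\|+\|T(H_k)-T(H)\|\\
&\le2sL^4\eta+3s\zeta L^9d_k\le2\eps L^{-8}+L^{-14}d_k .
\end{align*}
The right-hand side is at most $L^{-3}$, since $\eps\le1$ and $d_k\le1$. Lemma \ref{lem:perturb}(ii) now gives \eqref{eq:recursion}, which completes the induction.

Iterating \eqref{eq:recursion} yields $d_k\le4\eps L^{-5}+L^{-11k}\le\eps/2+e^{-k}$, so $d_{k_*}\le\eps$. Since $H$ is real and symmetric, the operations in \eqref{eq:output} do not increase the error. Undoing the rescaling gives \eqref{eq:goal} for rules (K) and (U), and $\|\widehat H-H\|\le\beta\eps$ for rule (C).

Finally, let $\eps=\kappa/4$ in Theorem \ref{thm:unknown}. By \eqref{eq:goal}, the strength of a non-edge in $\widehat H$ is at most $\eps/(1-\eps)\le\kappa/3$. The strength of an edge is at least $(\kappa-\eps)/(1+\eps)\ge3\kappa/5$. The threshold $\kappa/2$ separates the two cases.
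\end{proof}

\section{Local estimation}\label{sec:local}
We now prove Proposition \ref{prop:local}. The only probabilistic ingredient is the whitening bound from \cite[Proposition 5.1]{CSA}, which we apply to all small windows at once.

\begin{lemma}\label{lem:white}
Let $w\ge1$ be an integer and let $\xi\in(0,1]$. If $N\ge Cw\xi^{-2}\log(m/\delta)$, then with probability at least $1-\delta$,
\[
|v^*(\widehat\Sigma-\Sigma)v'|\le\xi\,\|v\|_\Sigma\|v'\|_\Sigma
\]
for all $v,v'\in\C^n$ whose supports together contain at most $w$ indices.
\end{lemma}

\begin{proof}
Fix a set $U$ of $\min\{w,n\}$ indices. The matrix $\Sigma_U^{-1/2}\widehat\Sigma_U\Sigma_U^{-1/2}$ has the law of $Y^\top Y/(N-1)$, where $Y$ is an $(N-1)\times|U|$ standard Gaussian matrix. With probability at least $1-2e^{-t^2/2}$, all singular values of $Y$ lie within $\sqrt w+t$ of $\sqrt{N-1}$ \cite[Theorem II.13]{DS}.

Take $t^2=2w\log n+2\log(2/\delta)$. For $C$ large enough, $(\sqrt w+t)/\sqrt{N-1}\le\xi/3$, and then
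\[
\big\|\Sigma_U^{-1/2}\widehat\Sigma_U\Sigma_U^{-1/2}-I\big\|\le\xi .
\]
A union bound over the at most $n^w$ choices of $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By \eqref{eq:params}, $\log(s^3L^{24}\beta^2)\le C\beta\Delta^2\log(2\Delta)$. Hence, for $C_0$ large enough, we may apply Lemma \ref{lem:white} with $(w,\xi)=(3s,\eta)$ for rules (K) and (U), and with $(w,\xi)=(2,\eta/(\beta E))$ for rule (C). We work on the resulting event.

\medskip\noindent\emph{Rules \textup{(K)} and \textup{(U)}.}
Both rules minimize a function
\[
\mathcal L(x):=\max_{W\in\mcW}\big\|(\widehat\Theta_W)^{-1/2}(\widehat\Theta x-y)_W\big\|
\]
over a set $\mcX$ of $s$-sparse vectors. For (K), $\mcW=\{W_a\}$ and $\mcX$ consists of the vectors supported in $W_a$. For (U), $\mcW$ consists of all sets of at most $2s$ indices and $\mcX$ of all $s$-sparse vectors. In both cases $x_a\in\mcX$, and the difference of two elements of $\mcX$ is supported in some $W\in\mcW$.

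Lemmas \ref{lem:white} and \ref{lem:bounds}(i) give
\begin{equation}\label{eq:relative}
|v^*(\widehat\Theta-\Theta)v'|\le L^2\eta\,\|v\|_\Theta\|v'\|_\Theta
\end{equation}
whenever the two supports contain at most $3s$ indices in total. Since $L^2\eta\le1/2$, each $\widehat\Theta_W$ with $W\in\mcW$ is positive definite, and every $v$ supported in $W$ satisfies
\begin{equation}\label{eq:norms}
\|v\|_\Theta\le\sqrt2\,\|v\|_{\widehat\Theta},\qquad\|v\|\le\|\Omega\|^{1/2}\|v\|_\Theta\le\sqrt{2\|\Omega\|}\,\|v\|_{\widehat\Theta}.
\end{equation}
On each admissible support $\mathcal L$ is continuous and coercive, so a minimizer exists.

We next bound $\mathcal L(x_a)$. By Lemma \ref{lem:perturb} and \eqref{eq:tail}, $\|y_a\|\le1+L\zeta\le2$. Therefore
\[
\|x_a\|_\Theta^2=y_a^*\Omega y_a\le4\|\Omega\| .
\]
By duality, $\mathcal L(x_a)$ is the supremum of $|v^*(\widehat\Theta x_a-y)|$ over the vectors $v$ that are supported in some $W\in\mcW$ and satisfy $\|v\|_{\widehat\Theta}\le1$. Write $\widehat\Theta x_a-y=(\widehat\Theta-\Theta)x_a+(y_a-y)$. Then \eqref{eq:relative} and \eqref{eq:norms} give
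\[
\mathcal L(x_a)\le\sqrt{2\|\Omega\|}\,\big(2L^2\eta+\|y-y_a\|\big).
\]

Let $z:=\widehat x_a(y)-x_a$, and choose $W\in\mcW$ containing its support. By the triangle inequality and minimality,
\[
\|z\|_{\widehat\Theta}=\big\|(\widehat\Theta_W)^{-1/2}(\widehat\Theta z)_W\big\|\le\mathcal L(\widehat x_a(y))+\mathcal L(x_a)\le2\mathcal L(x_a).
\]
Together with \eqref{eq:norms}, $\|\Omega\|\le qL$, and $8q\le L$, this yields
\[
\|z\|\le4qL\big(2L^2\eta+\|y-y_a\|\big)\le L^4\big(\eta+\|y-y_a\|\big).
\]

\medskip\noindent\emph{Rule \textup{(C)}.}
After rescaling, $\Sigma_{aa}\le\beta E$ for all $a$. Hence every entry of $\widehat\Theta-\Theta$ has modulus at most $\eta$. By Lemma \ref{lem:bounds}(i), $x_a$ satisfies the constraint $\|x\|_1\le qL$, and
\[
\|\widehat\Theta x_a-y\|_\infty\le qL\eta+\|y-y_a\| .
\]
Let $x'$ be a minimizer and set $z:=x'-x_a$, so that $\|z\|_1\le2qL$. Then
\[
\|\Theta z\|_\infty\le\|\widehat\Theta z\|_\infty+\eta\|z\|_1\le4qL\eta+2\|y-y_a\| .
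\]
Multiplying by $\Omega$ and using Lemma \ref{lem:bounds}(i), we obtain $\|z\|_\infty\le4q^2L^2(\eta+\|y-y_a\|)$.

Truncation to the $s$ largest entries at most doubles this error. To see this, suppose that an index $c$ in the support of $x_a$ is discarded. Then some retained index lies outside that support, so $|x'_c|\le\|z\|_\infty$ and $|(x_a)_c|\le2\|z\|_\infty$. Since $8q^2\le L^2$, the bound \eqref{eq:local} follows.
\end{proof}

\section{Lower bound for joint measurements}\label{sec:lower}
We return to the original coordinates. The proof hides a single beam-splitter coupling among otherwise identical oscillators, and then follows a standard testing argument.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\rho_0$ be the state with $H=\beta I$. For an edge $f=\{j,k\}$ of $\mcG$, let $\rho_f$ be the state obtained by adding $\beta\kappa(\mathsf x_j\mathsf x_k+\mathsf p_j\mathsf p_k)$ to the Hamiltonian. All these states belong to the class in the theorem.

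Pass to the sum and difference of modes $j$ and $k$. In these modes, $\rho_0$ and $\rho_f$ are both products of thermal states and are diagonal in the number basis. They differ in two factors, whose frequencies are $\beta$ under $\rho_0$ and $\beta(1\pm\kappa)$ under $\rho_f$.

A mode of frequency $\omega$ has a geometric occupation number with log-partition function $g(\omega)=-\log(1-e^{-\omega})$. Its relative entropy with respect to frequency $\beta$ is $g(\beta)-g(\omega)-g'(\omega)(\beta-\omega)$. We have $g''(\omega)=1/(4\sinh^2(\omega/2))$, and all frequencies involved are at least $\beta/2$. Taylor's theorem therefore bounds the quantum relative entropy by
\begin{equation}\label{eq:entropy}
S(\rho_f\,\|\,\rho_0)\le\frac{\beta^2\kappa^2}{4\sinh^2(\beta/4)} .
\end{equation}

Under $\rho_0$, the procedure returns a nonempty graph with probability at most $\delta$. Hence, for some $f$, it returns the single edge $f$ with probability at most $\delta/\lfloor m/2\rfloor\le3\delta/m$. Under $\rho_f$, the same outcome has probability at least $31/32$. Relative entropy is additive over copies and does not increase under measurement \cite{Lindblad}. The relative entropy between Bernoulli laws with parameters $u$ and $v$ is at least $u\log(1/v)-\log2$. It follows that
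\[
N\,S(\rho_f\,\|\,\rho_0)\ge\tfrac{31}{32}\log\frac{m}{3\delta}-\log2\ge\tfrac12\log\frac m\delta ,
\]
where the last step uses $m/\delta\ge64$. Combined with \eqref{eq:entropy}, this proves the first claim.

For the second claim, take $\kappa=3\eps$. All the states above have $\Lambda=\sqrt\beta\,I$. An estimator satisfying \eqref{eq:goal} thus identifies their graphs by thresholding at $3\beta\eps/2$, and the same argument applies.
\end{proof}

\section{Conclusions, discussion, and future directions}\label{sec:conclusions}
We have determined how many copies are needed to learn a bounded-degree quadratic bosonic Hamiltonian and its interaction graph. The answer is sharp in the number of modes, the accuracy, and the failure probability. It is exponential in the inverse temperature, and it does not depend on the condition number. Local inversion controls the statistical error for ill-conditioned data, and the identity \eqref{eq:identity} corrects the bias without enlarging the windows.

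Two questions are not settled here. The first is the dependence on the degree. The exponent in \eqref{eq:N0} has order $\beta\Delta^2\log(2\Delta)$, whereas the exponent in Theorem \ref{thm:lower} has order $\beta$. Our loss comes from the size of the windows and from passing between entrywise and spectral norms, and we do not expect it to be optimal.

The second question is computational. When the graph is unknown and the variances are unbounded, rule (U) takes time $m^{O(s)}$. An algorithm with the same sample complexity and a fixed polynomial running time would be of interest. The analogous question for classical models is discussed in \cite{KKMM}. The argument of Section \ref{sec:global} uses the local rule only through \eqref{eq:local}, so any faster rule with that property would suffice.

\appendix
\section{Proofs in Sections \ref{sec:main} and \ref{sec:global}}\label{app}

\begin{proof}[Proof of \eqref{eq:V}]
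By Williamson's theorem, $H=S^\top\nu S$, where $S\Gamma S^\top=\Gamma$ and $\nu$ is a positive diagonal matrix that is constant on each mode. In the quadratures $S(\mathsf R-\mu)$, the state is a product of one-mode thermal states. Hence $V=\frac12S^{-1}\coth(\nu/2)S^{-\top}$.

Also, $\Gamma H=S^{-1}\Gamma\nu S$. Since $\Gamma$ commutes with $\nu$ and $\Gamma^2=I$, we have $\coth(\Gamma\nu/2)=\coth(\nu/2)\Gamma$. Therefore
\[
\coth(\Gamma H/2)\,\Gamma=S^{-1}\coth(\nu/2)\,\Gamma S\Gamma=S^{-1}\coth(\nu/2)S^{-\top}=2V. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
The matrix $M:=H^{1/2}\Gamma H^{1/2}$ is Hermitian, with $\|M\|\le b$ and $\Gamma H=H^{-1/2}MH^{1/2}$. In particular, $\Gamma H$ is diagonalizable with spectrum in $[-b,b]$.

(i) In each of the three norms, $H$ is bounded by $q$ and $\Gamma$ by $\beta$. The power series therefore bound $\Omega$ and $A$ by $q\sum_{k\ge0}b^k/(k+1)!\le qL$. Since $\varphi$ is positive on $\R$, we have $\Omega=H^{1/2}\varphi(M)H^{1/2}\succ0$. It follows that $I\preceq qL\,\Theta$, and \eqref{eq:facts} gives $\Sigma\preceq(1+bL)\Theta\preceq L^2\Theta$.

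(ii) If $f(z)=1+zh(z)$, then $f(\Gamma H)=I+\Gamma H^{1/2}h(M)H^{1/2}$. Hence
\begin{equation}\label{eq:calculus}
\|f(\Gamma H)\|\le1+b\sup_{|z|\le b}|h(z)| .
\end{equation}
For $z\ge0$ we have $1\le1/\varphi(z)\le1+z$ and $1/\varphi(-z)=1/\varphi(z)-z$. Thus $|1/\varphi(z)-1|\le|z|$ on $\R$, and \eqref{eq:calculus} gives $\|\varphi(\Gamma H)^{-1}\|\le1+b\le L$.

Next, $\Gamma\Omega=I-e^{-\Gamma H}$, so $(I-t\Gamma\Omega)^{-1}=f_t(\Gamma H)$ with $f_t(z)=(1-t+te^{-z})^{-1}$. The value $f_t(z)$ lies between $1$ and $e^z$. For $|z|\le b$, this gives $|f_t(z)-1|\le|z|(e^b-1)/b$. The second bound now follows from \eqref{eq:calculus}.

(iii) We have $\Omega(I-t\Gamma\Omega)^{-1}=H\varphi(\Gamma H)f_t(\Gamma H)$. For real $z\ne0$,
\[
\int_0^1\frac{\varphi(z)}{1-tz\varphi(z)}\,dt=-\frac{\log(1-z\varphi(z))}{z}=1,
\]
and the integral also equals one at $z=0$. Hence $\Psi(\Omega)=H$.
\end{proof}

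\begin{proof}[Proof of Lemma \ref{lem:perturb}]
Write $Y=\Gamma H$. The power series gives $\|\tau(Y)\|\le\zeta$. Hence $\|T(H)\|\le q\zeta\le L\zeta$, and $\|D(H)\|\le L\zeta$ by Lemma \ref{lem:bounds}(ii).

(i) Let $Y'=\Gamma K$ and $\epsilon=\|K-H\|\le L^{-4}$. Both $Y$ and $Y'$ have norm at most $2b$, so $\|Y'^k-Y^k\|\le k(2b)^{k-1}\beta\epsilon\le k(2b)^k\epsilon$. Summing the series,
\[
\|\tau(Y')\|\le\zeta,\qquad\|\tau(Y')-\tau(Y)\|\le\zeta\epsilon,\qquad\|\varphi(Y')-\varphi(Y)\|\le L^2\epsilon .
\]
Since $\|\varphi(Y)^{-1}\|L^2\epsilon\le1/2$, the matrix $\varphi(Y')$ is invertible, with
\[
\|\varphi(Y')^{-1}\|\le2L,\qquad\|\varphi(Y')^{-1}-\varphi(Y)^{-1}\|\le2L^4\epsilon .
\]
Consequently,
\begin{align*}
\|D(K)-D(H)\|&\le\|\varphi(Y')^{-1}-\varphi(Y)^{-1}\|\,\|\tau(Y')\|+\|\varphi(Y)^{-1}\|\,\|\tau(Y')-\tau(Y)\|\le(2L^4+L)\zeta\epsilon,\\
\|T(K)-T(H)\|&\le\|K-H\|\,\|\tau(Y')\|+\|H\|\,\|\tau(Y')-\tau(Y)\|\le(1+q)\zeta\epsilon .
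\end{align*}
Both bounds are at most $L^5\zeta\epsilon$.

(ii) Since $L\beta\|Q-\Omega\|\le1/2$, Lemma \ref{lem:bounds}(ii) and a Neumann series give $\|(I-t\Gamma Q)^{-1}\|\le2L$ for all $t\in[0,1]$. Moreover,
\[
Q(I-t\Gamma Q)^{-1}-\Omega(I-t\Gamma\Omega)^{-1}=(I-t\Omega\Gamma)^{-1}(Q-\Omega)(I-t\Gamma Q)^{-1}.
\]
The first factor on the right is the adjoint of $(I-t\Gamma\Omega)^{-1}$, so its norm is at most $L$. Integrating over $t$ and using Lemma \ref{lem:bounds}(iii), we obtain
\[
\|\Psi(Q)-H\|\le2L^2\|Q-\Omega\|\le L^3\|Q-\Omega\| . \qedhere
\]
\end{proof}

\end{document}
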